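# MAXIMUM LIKELIHOOD EMULATION OF DETERMINISTIC COMPUTER MODELS WITH THE GAUSSIAN CORRELATION FUNCTION

Claude

*Autonomous unpublished manuscript*

We study maximum likelihood estimation for a Gaussian stochastic process with the Gaussian (squared exponential) correlation function, when the data are $n$ exact values of a fixed function $f$ of $p$ inputs. Earlier results concern one input. They consist of special cases of a conjecture of Xu and Stein on the variance estimate, and of lower bounds on the range estimate when the variance is fixed.

We prove the conjecture for every polynomial and every design in a bounded interval. We then show that, when the variance and ranges are estimated jointly, the range estimates are governed by the order $\rho$ of $f$ as an entire function: under regular growth they have exact order $n^{(2-\rho)/(2\rho p)}$. For a class that includes all nonpolynomial bandlimited functions we find the limiting constants, with the variance estimated and, under square integrability, with it fixed. In one dimension the design is arbitrary. In higher dimensions the results hold almost surely for random designs, for a common range or for separate ranges with bounded ratios.

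*Keywords and phrases:* Computer model, emulation, entire function, flat limit, Gaussian correlation, profile likelihood, tail rate.

**1. Introduction.** A Gaussian stochastic process (GaSP) is the standard emulator for an expensive computer model ([17]), and its parameters are usually set by maximum likelihood. Most theory for these estimates assumes that the output is drawn from the process; for the Gaussian correlation, see [12, 16]. A computer model, however, is a fixed function $f$, and has no true parameter. Karvonen and Oates [9] identify the dependence of the estimates on $f$ and the design as an important open problem. For finitely smooth correlations, results on the variance estimate are given in [10].

Two works treat the Gaussian correlation directly. Xu and Stein [19] fixed the range and observed $f(x)=x^d$ at equally spaced points. They proved that the variance estimate tends to zero for $d=0$ and to infinity for $d=1$, and found its order for all $d$ when the data are derivatives at one point. They conjectured that, for function values, it is asymptotic to a constant multiple of $n^{d-1/2}$ (see also [5]). Pramanick and Karvonen [15] instead fixed the variance and proved lower bounds on the range estimate. Their bounds have order $(\log n)^{1/2}$ for square integrable bandlimited functions, and order $(\log n)^{(q-2)/(2q)}$ when the Fourier transform is $O(e^{-a|\omega|^q})$ with $q>2$. They restrict attention to one input because the approximation results they need are unavailable in higher dimensions. This leaves open upper bounds, several inputs, and the joint estimation used in practice.

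Our approach comes from Gu, Wang and Berger [7], who asked whether an estimated correlation matrix can degenerate for a fixed sample. They located the mode through the tail rates of the determinant and of the quadratic form in the likelihood. These rates were obtained without inverting the correlation matrix, by bounding it on both sides using its expansion for large ranges and its Hadamard product structure. Their expansion needs a nonsingular first-order term, which the Gaussian correlation lacks ([13]). Higher-order expansions are known for fixed $n$ ([2]). We prove a two-sided comparison that retains all orders and is uniform in $n$. The resulting tail rates are sharp enough to locate the global maximum of the likelihood.

For example, let $f$ be a function of one input with highest frequency $B>0$. The jointly estimated range is then asymptotic to $\sqrt n/B$. If $f$ is square integrable and the variance is fixed, the range estimate is asymptotic to $2\sqrt{\log n}/B$. Thus the orders of the lower bounds in [15] are sharp for their estimator, while the usual estimator grows much faster.

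Section 2 defines the model and the estimators. Section 3 gives the tail rates, proves the conjecture of Xu and Stein, and finds the order of the range estimates. Exact limits are obtained in Section 4 and illustrated in Section 5. Section 6 states what remains open. The longer proofs are in the supplementary materials that follow the references.

## 2. The GaSP model with Gaussian correlation.

2.1. *Background.* The design $X_n=\{x_1,\dots,x_n\}$ consists of distinct points in the closed unit ball $\mathbb B$ of $\mathbb R^p$, and may change with $n$. Other bounded domains reduce to this one by translation and dilation. The real outputs $\mathbf y=(f(x_1),\dots,f(x_n))^T$ are modeled as $\mathcal{MN}(\mathbf 0,\sigma^2\mathbf R)$, where

$$\mathbf R_{ij}=\prod_{l=1}^p\exp\Big\{-\frac{(x_{il}-x_{jl})^2}{2\gamma_l^2}\Big\}.$$

For an arbitrary fixed $A\ge1$, the range parameters lie in

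$$\Theta=\{\gamma\in(0,\infty)^p:\ \gamma_l\le A\gamma_j\text{ for all }l,j\}.$$

The choice $A=1$ gives the isotropic model, and there is no restriction when $p=1$. Write $\Gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_p)$, and let a bar denote the geometric mean of the coordinates of a vector. Throughout,

$$m=(p!\,n)^{1/p},\qquad \mu=\frac p{p+1},\qquad w=\bar\gamma\sqrt m .$$

There are about $n$ monomials of degree at most $m$, and their average degree is about $\mu m$.

2.2. *Profile likelihood.* Let $S^2=S^2(\gamma)=\mathbf y^T\mathbf R^{-1}\mathbf y$. For given $\gamma$, the variance estimate is $\hat\sigma^2(\gamma)=S^2/n$. The joint maximum likelihood estimate $\hat\gamma$ minimizes

$$\Lambda(\gamma)=\log S^2+n^{-1}\log|\mathbf R| \tag{2.1}$$

over $\Theta$. When $\sigma^2$ is fixed, as in [15], the estimate $\tilde\gamma$ minimizes

$$\tilde\Lambda(\gamma)=S^2/\sigma^2+\log|\mathbf R|. \tag{2.2}$$

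If a minimum is not attained, the estimate is a limit point, $0$ or $\infty$, of a minimizing sequence. We write $\hat w$ for the value of $w$ at $\hat\gamma$, and $g=g_\gamma$ for the predictive mean.

2.3. *A representation by entire functions.* For an entire function $h$ on $\mathbb C^p$, let $M(h,r)=\max_{|z|\le r}|h(z)|$, with the Euclidean norm. Let $h_k$ be the homogeneous part of degree $k$ of its Taylor series, and define $h_{\le k}$ and $h_{>k}$ accordingly. The *order* of $h$ is the infimum of those $\rho>0$ for which $\log M(h,r)\le r^\rho$ for all large $r$.

The Fock norm of $F=\sum_\alpha c_\alpha z^\alpha$ is given by

$$\|F\|^2=\sum_\alpha\alpha!\,|c_\alpha|^2=\pi^{-p}\int_{\mathbb C^p}|F(z)|^2e^{-|z|^2}dz .$$

Its connection with the Gaussian correlation is classical ([1, 18]). Put $z_j=\Gamma^{-1}x_j$ and $\mathbf E=(e^{z_i\cdot z_j})_{ij}$, where the dot product is bilinear. For entire $F$, let $S[F]$ be the least norm of a function that equals $F$ at $z_1,\dots,z_n$. The reproducing property gives $S[F]^2=\mathbf v^*\mathbf E^{-1}\mathbf v$, with $\mathbf v=(F(z_j))_j$. Since $\mathbf R_{ij}=e^{-|z_i|^2/2}\mathbf E_{ij}e^{-|z_j|^2/2}$,

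$$S=S[F^\gamma],\qquad F^\gamma(z)=f(\Gamma z)e^{z\cdot z/2}, \tag{2.3}$$

when $f$ is entire. For any data, $g(\Gamma z)e^{z\cdot z/2}$ is the interpolant of least norm, and its norm is $S$.

**3. Parameter estimation for a deterministic computer model.** We will show that $S[F]$ is close to the norm of the Taylor polynomial of $F$ of degree about $m$. We first compute that norm in a simple case.

3.1. *A closed-form example.* Let $p=1$ and $F(z)=z^de^{z^2/2}$. Since $\binom{2j}{j}4^{-j}\sim(\pi j)^{-1/2}$, as $k\to\infty$,

$$\|F_{\le k}\|^2=\sum_{2j+d\le k}\frac{(2j+d)!}{4^j(j!)^2}\sim\sum_{1\le j\le k/2}\frac{(2j)^d}{\sqrt{\pi j}}\sim\frac{k^{d+1/2}}{\sqrt{2\pi}\,(d+1/2)}. \tag{3.1}$$

This corresponds to the derivative data considered in [19]. It remains to pass from derivatives at one point to values on a design.

3.2. *Designs.* We use two assumptions.

ASSUMPTION 3.1. *There is a constant $C_0$, and for each $\delta\in(0,1)$ a constant $C_\delta$, such that the following hold for all large $n$ and all entire $h$.*

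*(i) Every polynomial $P$ of degree at most $(1-\delta)m$ that equals $h$ on $X_n$ satisfies $M(P,1)\le C_\delta^mM(h,2)$.*

*(ii) Some polynomial $P$ of degree at most $m$ equals $h$ on $X_n$ and satisfies $M(P,1)\le m^{C_0m}M(h,2)$.*

ASSUMPTION 3.2. $\liminf_n\max_{j\le n}|f(x_j)|>0$.

The second assumption holds, for example, when the designs are nested and some output is nonzero. The first does not involve $f$.

LEMMA 3.1. *(a) If $p=1$, Assumption 3.1 holds for every sequence of designs, with $2^{n+1}$ in place of both $C_\delta^m$ and $m^{C_0m}$.*

*(b) For any $p$, it holds almost surely if $x_1,x_2,\dots$ are i.i.d. with a bounded density on $\mathbb B$. In this case $M(h,2)$ can be replaced by $\max_{j\le n}|h(x_j)|$.*

Assumption 3.1 is in force from now on. The letters $c$ and $C$ denote positive constants that do not depend on $n$ or $\gamma$ and may change between occurrences.

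3.3. *Tail rates.* In the next three lemmas $\eta>0$ is fixed, $\gamma\in\Theta$, and $n$ is large.

LEMMA 3.2. *(Two-sided comparison.) There is $\kappa>1$ such that, for each $\delta\in(0,1)$, some $\epsilon_n=m^{-cm}$ satisfies*

$$\|F_{\le(1-\delta)m}\|\le(1+\epsilon_n)S[F]+\epsilon_nM(F,\sqrt m), \tag{3.2}$$

$$S[F]\le\|F_{\le\kappa m}\|+\epsilon_nM(F,\sqrt m), \tag{3.3}$$

*for all entire $F$ and all $\gamma$ with $w\ge m^\eta$. If $p=1$, any $\kappa>1$ can be used.*

LEMMA 3.3. *(Tail rate of the determinant.)*

*(i) $|\mathbf R|$ is nonincreasing in each $\gamma_l$.*

*(ii) Uniformly over $\gamma,\gamma'$ with $w,w'\ge m^\eta$,*

$$\frac1n\log\frac{|\mathbf R(\gamma)|}{|\mathbf R(\gamma')|}=-2\mu m\log\frac w{w'}+o(m)\Big(1+\Big|\log\frac w{w'}\Big|\Big).$$

For $p=1$, part (ii) also follows from the determinant bound of Floater quoted in [15].

LEMMA 3.4. *(Tail rates of the quadratic form.)*

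*(i) $S\ge\max_j|f(x_j)|$, and $|\Gamma|S^2$ is nondecreasing in each $\gamma_l$.*

*(ii) If $f$ is entire and $w\ge m^\eta$, then*

$$S\le m^C\sup_{|z|^2\le\kappa m}|f(\Gamma z)|e^{-|\mathrm{Im}\,z|^2}.$$

*(iii) Let $f$ be entire, $\delta\in(0,1)$ and $K=\lfloor(1-\delta)m\rfloor$. For $4\le r\le w$ and $k\le K$,*

$$M(f-g,1)\le C^m\{w^{-K}S+r^{-K}M(f,r)\}, \tag{3.4}$$

$$M(f_k,1)\le C^m\{w^{-k}S+r^{-K}M(f,r)\}. \tag{3.5}$$

3.4. *Asymptotic results.* The first theorem contains the conjecture of Xu and Stein.

THEOREM 3.1. *Let $p=1$, fix $\gamma$, and let $f$ be a polynomial of degree $d\ge0$ with leading coefficient $a$. For every sequence of designs,*

$$\hat\sigma^2(\gamma)\sim\frac{a^2\gamma^{2d}}{\sqrt{2\pi}\,(d+1/2)}\;n^{d-1/2}.$$

PROOF. By (3.1) and the triangle inequality, the lower-degree terms of $f$ are negligible, and

$$\|F^\gamma_{\le k}\|^2\sim \frac{a^2\gamma^{2d}k^{d+1/2}}{\sqrt{2\pi}(d+1/2)}.$$

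Here $m=n$ and $M(F^\gamma,\sqrt n)\le C^n$, so the error terms in Lemma 3.2 tend to zero. Apply that lemma with $\eta=1/4$ and $\kappa=1+\delta$, and let $\delta\downarrow0$. □

We turn to joint estimation.

THEOREM 3.2. *Let $f$ be entire of order $\rho<\infty$, and let Assumption 3.2 hold.*

*(i) With $1/0=\infty$, for each $l$,*

$$\liminf_{n\to\infty}\frac{\log\hat\gamma_l}{\log n}=\frac1p\Big(\frac1\rho-\frac12\Big).$$

*(ii) Suppose that $\rho>0$ and $\log M(f,sr)/\log M(f,r)\to s^\rho$ as $r\to\infty$, for every $s>0$. Let $r_n$ solve $\log M(f,r_n)=m$. Then the minimum of $\Lambda$ is attained for large $n$, and*

$$\hat\gamma_l\asymp r_n/\sqrt m .$$

*In particular, if $r^{-\rho}\log M(f,r)$ has a finite positive limit, then $\hat\gamma_l\asymp n^{(2-\rho)/(2\rho p)}$.*

In the last case the estimates diverge if $\rho<2$, stay away from zero and infinity if $\rho=2$, and tend to zero if $\rho>2$. In all three regimes the predictor converges faster than geometrically in $m$.

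COROLLARY 3.1. *Under the conditions of Theorem 3.2(i) with $\rho>0$, along those $n$ for which $\hat\gamma$ is finite,*

$$\sup_{\mathbb B}|f-g_{\hat\gamma}|\le\exp\{-(1/\rho-o(1))\,m\log m\}.$$

The next theorem covers all remaining continuous functions.

THEOREM 3.3. *Let the design be as in Lemma 3.1(b). Suppose that $f$ is continuous on the support of the design distribution and does not coincide there with an entire function of finite order. Then, almost surely,*

$$\liminf_{n\to\infty}\frac{\log\hat\gamma_l}{\log n}\le-\frac1{2p}.$$

**4. Exact limits when the growth is in imaginary directions.** The weight in Lemma 3.4(ii) depends only on $\mathrm{Im}\,z$. When the growth of $f$ is also controlled by $\mathrm{Im}\,z$, our upper and lower bounds meet at the optimum.

4.1. *The growth condition.*

ASSUMPTION 4.1. *The function $f$ is entire. There are $\rho\in[1,2)$ and a convex function $H\ge0$ on $\mathbb R^p$, positively homogeneous of degree $\rho$ and not identically zero, such that:*

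*(i) $\log|f(z)|\le H(\mathrm{Im}\,z)+o(|z|^\rho)$ as $|z|\to\infty$;*

*(ii) whenever $H(y)>0$ and $\epsilon>0$,*

$$\liminf_{t\to\infty}\ t^{-\rho}\max_{|z-ity|\le\epsilon t}\log|f(z)|\ge H(y).$$

For a fixed variance we also require that, for every $\epsilon>0$,

$$\int_{\mathbb R^p}|f(x+iy)|^2dx\le C_\epsilon\exp\{2H(y)+\epsilon|y|^\rho\},\qquad y\in\mathbb R^p. \tag{4.1}$$

LEMMA 4.1. *Let $f(x)=\int e^{i\omega\cdot x}\hat f(\omega)\,d\omega$ be real valued.*

*(a) If $\hat f$ is a distribution with compact support $\mathcal K\not\subset\{0\}$, then Assumption 4.1 holds with $\rho=1$ and $H(y)=\max_{\omega\in\mathcal K}\omega\cdot y$. If also $\hat f\in L^2$, then (4.1) holds.*

*(b) If $\hat f$ is bounded and nonnegative, and $\log\hat f(\omega)\sim-a|\omega|^q$ with $a>0$ and $q>2$, then Assumption 4.1 and (4.1) hold with $\rho=q/(q-1)$ and $H(y)=\rho^{-1}(aq)^{1-\rho}|y|^\rho$.*

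For $t\in\Theta$, put

$$\tau(t)=\max_{|y|=1}H(t_1y_1,\dots,t_py_p).$$

Let $u$ maximize $\sum_l\log u_l$ over $\{u\in\Theta:\tau(u)\le1\}$. The maximizer exists because $\tau$ is continuous, positive and homogeneous, and $\{t\in\Theta:\bar t=1\}$ is compact. It is unique because the constraint set is convex and the objective is strictly concave.

In Lemma 4.1(a), the numbers $1/u_l$ are the semi-axes of the centered, axis-parallel ellipsoid of least volume that contains $\mathcal K$, among those with axis ratios at most $A$.

4.2. *Limits of the estimates.* For $\lambda>0$ define

$$\gamma^*(\lambda)=\sqrt{2/\lambda}\;(\lambda/\rho)^{1/\rho}\,u .$$

THEOREM 4.1. *(Estimated variance.) Under Assumptions 3.2 and 4.1, for each $l$,*

$$\hat\gamma_l\sim\gamma_l^*(\mu m),\qquad \log\hat\sigma^2(\hat\gamma)\sim\frac{2-\rho}{\rho}\,\mu m .$$

THEOREM 4.2. *(Fixed variance.) Under Assumption 4.1 and (4.1), for each $l$,*

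$$\tilde\gamma_l\sim\gamma^*_l\Big(\frac{\rho(p+1)}{(2-\rho)p}\log n\Big).$$

The exponent of $\log n$ in Theorem 4.2 is $1/\rho-1/2$. It equals $1/2$ in Lemma 4.1(a) and $(q-2)/(2q)$ in Lemma 4.1(b), which are the exponents of the lower bounds in [15].

**5. Examples.** Table 1 lists some consequences of the theorems. The Higdon and Branin functions are among the test functions used in [7].

| $f$ | $p$ | $\rho$ | Joint estimate $\hat\gamma_l$ |
|---|---|---|---|
| $\sin(2\pi x/10)+0.2\sin(2\pi x/2.5)$ (Higdon) | 1 | 1 | $\sim5\sqrt n/(4\pi)$ |
| $\sin(Bx)/x$ | 1 | 1 | $\sim\sqrt n/B$ |
| $e^x$ | 1 | 1 | $\asymp n^{1/2}$ |
| $e^{-x^2}$ | 1 | 2 | $\asymp1$ |
| $e^{-x^4}$ | 1 | 4 | $\asymp n^{-1/4}$ |
| Branin | 2 | 1 | $\asymp n^{1/4}$ |
| $\sin(b_1x_1)+\epsilon\sin(b_2x_2)$ | 2 | 1 | $\sim(32n/9)^{1/4}/b_l$ |

TABLE 1. *Range estimates for designs satisfying Assumptions 3.1 and 3.2. In the last row $b_1,b_2>0$, $\epsilon\ne0$ and $A\ge\max(b_1/b_2,b_2/b_1)$.*

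The last row does not depend on $\epsilon$. An input with an arbitrarily small effect therefore receives the shorter range in the limit if its frequency is higher. This supports the observation in [14] that estimated ranges can reflect the nonlinearity of an input more than its importance.

**6. Concluding remarks.** Tail rates that are uniform in $n$ determine how the maximum likelihood estimates depend on a deterministic computer model. They prove the conjecture of [19], give the order of the jointly estimated ranges, and turn lower bounds of [15] into limits with explicit constants.

Several cases are not covered. For $p\ge2$ we bound the ratios of the ranges, although not their size. Lattices with $p\ge2$ violate Assumption 3.1(i), and we have not verified that assumption for Latin hypercubes. Theorem 3.3 is only a one-sided bound. Estimated means, nuggets and cross-validation also remain to be treated.

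# SUPPLEMENTARY MATERIALS

**S1. Proofs for Sections 3.2 and 3.3.** Let $\Pi_k$ be the polynomials of degree at most $k$, and let $N_k=\dim\Pi_k=\binom{k+p}p$. By symmetry, $\sum_{|\alpha|\le k}\alpha_l=kN_k/(p+1)$. We use four standard facts.

Fact 1. Cauchy's estimate gives $M(h_k,1)\le r^{-k}M(h,r)$. Summing a geometric series gives $M(h_{>K},s)\le(s/r)^KM(h,r)$ for integer $K$ and $r\ge2s$.

Fact 2. The Cauchy–Schwarz inequality and integration in polar coordinates give

$$|F(z)|\le\|F\|e^{|z|^2/2},\qquad \sqrt{k!}\,M(F_k,1)\le\|F_k\|\le(k+1)^{p/2}\sqrt{k!}\,M(F_k,1).$$

In particular $|g(\Gamma z)|\le Se^{|\mathrm{Im}\,z|^2}$. Since $\bar\gamma/A\le\gamma_l\le A\bar\gamma$, it follows that

$$M(g,w)\le Se^{A^2m}. \tag{S1}$$

Fact 3. If $w\ge1$ and $k\le m$, then $\|h_{\le k}(\Gamma\,\cdot)\|\le C^mw^kM(h,1)$. This follows from Facts 1 and 2, because $\sqrt{j!}\,(A\bar\gamma)^j\le(Aw)^j$ for $j\le m$.

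Fact 4. (Remez inequality, [4].) For real $P\in\Pi_k$ and a set $D\subset\mathbb B$ of positive measure,

$$\sup_{\mathbb B}|P|\le\{4p\,\mathrm{vol}(\mathbb B)/\mathrm{vol}(D)\}^k\sup_D|P|.$$

Also $M(P,1)\le C^k\sup_{\mathbb B}|P|$, by Bernstein's growth inequality applied in each coordinate on a cube inside $\mathbb B$.

PROOF OF LEMMA 3.1. (a) Let $P$ be the unique polynomial of degree less than $n$ that interpolates $h$. Cauchy's formula on $|\zeta|=2$ bounds every divided difference $h[x_1,\dots,x_{j+1}]$ by $2M(h,2)$. Also $\prod_{i\le j}|z-x_i|\le2^j$ for $|z|\le1$. Newton's formula gives $M(P,1)\le2^{n+1}M(h,2)$.

(b) It suffices to treat real polynomials and real data. By Fact 4, every nonzero $P\in\Pi_k$, $k\ge1$, satisfies

$$\Pr\{|P(x_1)|\le t^k\sup\nolimits_{\mathbb B}|P|\}\le C_1t,\qquad t>0. \tag{S2}$$

For (i) we use the counting argument of sample compression ([6]). Let $k=\lfloor(1-\delta)m\rfloor$, so that $n-N_k\ge\delta n/2$ for large $n$. Almost surely, interpolation from $\Pi_k$ is uniquely solvable on any $N_k$ design points. Hence $\{P\in\Pi_k:\max_{j\le n}|P(x_j)|\le1\}$ is a bounded polytope. The convex function $\sup_{\mathbb B}|P|$ attains its maximum at a vertex, and a vertex interpolates signs $\pm1$ at some $N_k$ design points.

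There are at most $4^n$ choices of indices and signs. For each choice, the interpolant is independent of the other $n-N_k$ points. By (S2), for $C_1t<1$, the probability that some vertex has $\sup_{\mathbb B}|P|>t^{-k}$ is at most $4^n(C_1t)^{\delta n/2}$. This is summable for a small fixed $t$. The Borel–Cantelli lemma and Fact 4 give (i) for all rational $\delta$, hence for all $\delta$.

For (ii), let $k=\lfloor m\rfloor$, so that $N_k\ge n$. For each $j$ choose a nonzero $P_j\in\Pi_k$ that vanishes at the other $n-1$ points and is a measurable function of them. By (S2) and Borel–Cantelli, almost surely $|P_j(x_j)|>n^{-3k}\sup_{\mathbb B}|P_j|$ for all large $n$ and all $j\le n$. Since $n\le m^p$, the polynomial $\sum_jh(x_j)P_j/P_j(x_j)$ has the required bound. □

PROOF OF LEMMA 3.2. Let $G$ be the interpolant of $F$ of least norm, and put $\phi=F(\Gamma^{-1}\cdot)$, $\psi=G(\Gamma^{-1}\cdot)$ and $h=\phi-\psi$. Fix $\delta'\in(0,1)$ and let $K=\lfloor(1-\delta')m\rfloor$.

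Since $h$ vanishes on $X_n$, the polynomial $h_{\le K}$ equals $-h_{>K}$ there. Assumption 3.1(i) gives $M(h,1)\le C^mM(h_{>K},2)$. By Fact 2, $M(\psi,w)\le S[F]e^{A^2m/2}$. Fact 1 now yields, for $r,w\ge4$,

$$M(\phi-\psi,1)\le C^m\{w^{-K}S[F]+r^{-K}M(\phi,r)\}. \tag{S3}$$

Take $\delta'=\delta/2$ and $r=w/A$, so that $M(\phi,r)\le M(F,\sqrt m)$. By Fact 3,

$$\|(F-G)_{\le(1-\delta)m}\|\le C^mw^{1-\delta m/2}\{S[F]+M(F,\sqrt m)\}.$$

Because $w\ge m^\eta$ and truncation does not increase $\|G\|$, this proves (3.2).

For (3.3), let $J=\lfloor\kappa m\rfloor$, and let $P$ interpolate $\phi_{>J}$ as in Assumption 3.1(ii). Then $F_{\le J}+P(\Gamma\,\cdot)$ interpolates $F$. Facts 1 and 3 give

$$\|P(\Gamma\,\cdot)\|\le C^mw^m\,m^{C_0m}\,(2A/w)^JM(F,\sqrt m).$$

The coefficient is at most $m^{-cm}$ if $\kappa=1+(C_0+1)/\eta$. When $p=1$, the factor $m^{C_0m}$ can be replaced by $2^{n+1}$, so any $\kappa>1$ works. □

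PROOF OF LEMMA 3.3. (i) Decreasing $\gamma_l$ replaces $\mathbf R$ by its Hadamard product with a correlation matrix $\mathbf R'$. Oppenheim's inequality ([8]) gives $|\mathbf R\circ\mathbf R'|\ge|\mathbf R|\prod_i\mathbf R'_{ii}=|\mathbf R|$.

(ii) Let $e_\alpha=z^\alpha/\sqrt{\alpha!}$ and $\mathbf v_\alpha=(e_\alpha(z_j))_j$, so that $\mathbf E=\sum_\alpha\mathbf v_\alpha\mathbf v_\alpha^T$. Put $\pi_\alpha=\mathbf v_\alpha^T\mathbf E^{-1}\mathbf v_\alpha=S[e_\alpha]^2\le1$. Taking traces gives

$$\sum_\alpha\pi_\alpha=n,\qquad \frac{\partial\log|\mathbf E|}{\partial\log\gamma_l}=-2\sum_\alpha\alpha_l\pi_\alpha .$$

Note that $M(e_\alpha,\sqrt m)^2\le m^{|\alpha|}/|\alpha|!\le e^m$. We split the last sum into three parts. All estimates are uniform over $w\ge m^\eta$.

- For $|\alpha|\le(1-\delta)m$, (3.2) gives $\pi_\alpha=1-o(1)$. These terms contribute $\{(1-\delta)^{p+1}+o(1)\}nm/(p+1)$.
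- The other $\pi_\alpha$ therefore sum to at most $(p\delta+o(1))n$. Those with $|\alpha|\le\kappa m$ contribute at most $(\kappa p\delta+o(1))nm$.
- By (3.3), the terms with $|\alpha|>\kappa m$ contribute at most $\epsilon_n^2\sum_k(k+1)^pm^k/k!\le\epsilon_n^2e^{2^pm}=o(1)$.

Since $\kappa$ does not depend on $\delta$, we conclude that $\sum_\alpha\alpha_l\pi_\alpha\sim nm/(p+1)$.

Now $\log|\mathbf R|=\log|\mathbf E|-\sum_j|z_j|^2$, and the derivative of the last sum in $\log\gamma_l$ is $O(nm/w^2)=o(nm)$. Integrate along the segment from $\log\gamma'$ to $\log\gamma$. It stays in the region considered, and $|\log(\gamma_l/\gamma_l')|\le|\log(w/w')|+2\log A$. □

PROOF OF LEMMA 3.4. (i) The Cauchy–Schwarz inequality gives $y_j^2\le\mathbf R_{jj}S^2=S^2$. The monotonicity is proved as in [11]: the kernel of $\mathbf R/|\Gamma|$ has spectral density $(2\pi)^{-p/2}e^{-|\Gamma\omega|^2/2}$, which decreases in each $\gamma_l$.

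(ii) Facts 1 and 2 with $r=\sqrt k$, and Stirling's formula, give

$$\|F_k\|\le C(k+1)^{p}e^{-k/2}M(F,\sqrt k).$$

Insert this in (3.3), and use $|F^\gamma(z)|e^{-|z|^2/2}=|f(\Gamma z)|e^{-|\mathrm{Im}\,z|^2}$. The error term is absorbed because $\epsilon_ne^{m/2}\to0$.

(iii) Apply (S3) to $F^\gamma$. Here $\phi$ and $\psi$ are $f$ and $g$ multiplied by $\exp\{\sum_lx_l^2/(2\gamma_l^2)\}$. For complex $|x|\le w$, the modulus of this factor lies between $e^{-A^2m/2}$ and $e^{A^2m/2}$. This proves (3.4). Finally, $M(f_k,1)\le M(g_k,1)+M(f-g,1)$, so (3.5) follows from (S1) and Fact 1. □

**S2. Proofs for Section 3.4.** We need a version of the classical argument for the maximal term of a power series.

LEMMA S2.1. *Let $h^{(n)}$ be entire, and suppose that $m^{-1}\log M(h^{(n)},s')\to\Phi(s')$ for all $s'$ near $s>0$. Suppose that $\Phi$ is differentiable at $s$, with $\theta=s\Phi'(s)>0$. Then there are integers $k=(\theta+o(1))m$ such that $m^{-1}\log M(h^{(n)}_k,s)\to\Phi(s)$.*

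PROOF. Given $\epsilon\in(0,\theta)$, choose $s_-<s<s_+$ close enough to $s$ that

$$\Phi(s_+)-\Phi(s)<(\theta+\epsilon)\log(s_+/s),\qquad\Phi(s)-\Phi(s_-)>(\theta-\epsilon)\log(s/s_-).$$

By Cauchy's estimates at $s_+$ and $s_-$, the sum of $M(h^{(n)}_k,s)$ over $|k-\theta m|>\epsilon m$ is exponentially smaller than $M(h^{(n)},s)$. The remaining $O(m)$ terms sum to at least $M(h^{(n)},s)/2$. The largest of all terms is therefore among them, and it lies between $M(h^{(n)},s)/(Cm)$ and $M(h^{(n)},s)$. Take $k$ to be its index. □

PROOF OF THEOREM 3.2. Let $r_n$ be any sequence with $\log M(f,r_n)\le m$ and $r_n\ge m^{2\eta}$, for some $\eta>0$. Let $\gamma^\circ$ have equal coordinates and $w^\circ=r_n/\sqrt\kappa$. Lemma 3.4(ii) gives $\log S(\gamma^\circ)\le2m$. By Lemma 3.3(ii), for $w\ge m^\eta$,

$$\Lambda(\gamma)-\Lambda(\gamma^\circ)\ge2\log S(\gamma)-(2\mu+o(1))m\log(w/r_n)-Cm. \tag{S4}$$

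*Small ranges.* Fix $a\in(0,1)$ and suppose $w\le ar_n$. By Assumption 3.2 and Lemma 3.4(i), $S(\gamma)\ge c$. Dilating $\gamma$ until $w=ar_n$ can only decrease $|\mathbf R|$. Hence

$$\Lambda(\gamma)-\Lambda(\gamma^\circ)\ge\{2\mu\log(1/a)-C-o(1)\}m,$$

where $C$ does not depend on $a$. For small $a$ this exceeds $m$, and so for large $n$

$$\hat w\ge ar_n. \tag{S5}$$

*Large ranges.* Fix $\theta$ and $\delta>0$ with $\mu<\theta<1-\delta$. Suppose that, along some sequence of $n$, there are integers $k=(\theta+o(1))m$ with

$$M(f_k,1)\ge e^{-b_n}r_n^{-k},\qquad m\le b_n=o(m\log m). \tag{S6}$$

Apply (3.5) with $r=r_n$. Since $r_n^{K-k}\ge m^{cm}$, its last term is eventually at most half of its left side. Thus

$$S(\gamma)\ge e^{-Cb_n}(w/r_n)^k\qquad\text{for all }w\ge r_n. \tag{S7}$$

By (S4), $\Lambda(\gamma)-\Lambda(\gamma^\circ)\ge(\theta-\mu)m\log(w/r_n)-Cb_n$ for these $w$. Therefore

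$$\hat w\le r_ne^{Cb_n/m}. \tag{S8}$$

*Part (ii).* Regular variation gives $r_n=m^{1/\rho+o(1)}$. Apply Lemma S2.1 to $f(r_n\,\cdot)$, with $\Phi(s)=s^\rho$ and $s$ chosen so that $\rho s^\rho=\theta$. This gives (S6) for all large $n$, with $b_n=Cm$. The two steps above confine minimizing sequences to a compact set, on which $w\asymp r_n$.

*Part (i).* If $\rho=0$, then (S5) applies with $r_n=m^b$ for every $b>0$. If $\rho>0$, we can take $r_n=m^{1/\rho-o(1)}$, and (S5) gives $\liminf\log\hat w/\log m\ge1/\rho$.

For the reverse inequality, we use the coefficient formula for the order ([3], Chapter 2):

$$\rho=\limsup_{k\to\infty}\frac{k\log k}{-\log M(f_k,1)}.$$

It applies in several variables because $\max_kM(f_k,1)r^k\le M(f,r)\le\sum_kM(f_k,1)r^k$. Take a sequence of $k$ attaining the upper limit, and for each choose $n$ with $\theta m\sim k$. Then (S6) holds along these $n$, and (S8) gives $\hat w\le m^{1/\rho+o(1)}$. Finally, $\hat\gamma_l\asymp\hat w/\sqrt m$ and $\log m\sim p^{-1}\log n$. □

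PROOF OF COROLLARY 3.1. Take $r_n=m^{1/\rho-o(1)}$ as above, and $r=ar_n\le\hat w$. The inequality $\Lambda(\hat\gamma)\le\Lambda(\gamma^\circ)$ and (S4) give $S(\hat\gamma)\le C^m(\hat w/r)^{(\mu+o(1))m}$. For $0<\delta<1-\mu$, (3.4) then gives $M(f-g_{\hat\gamma},1)\le C^mr^{-K}$. Let $\delta\downarrow0$. □

PROOF OF THEOREM 3.3. Work on the probability-one event on which Lemma 3.1(b) holds and the design sequence is dense in the support. Suppose the conclusion fails. Then $\hat w\ge m^{2\eta}$ for some $\eta>0$ and all large $n$. As $w\to0$, $\mathbf R\to\mathbf I_n$ and $\Lambda\to\log|\mathbf y|^2$. Since $f$ is bounded, for each large $n$ there is therefore $\gamma\in\Theta$ with $w\ge m^\eta$ and $\Lambda(\gamma)\le\log(Cn)$.

We bound $|\mathbf R|$ from below at this $\gamma$. Let $k\le K=\lfloor(1-\delta)m\rfloor$. By Lemma 3.1(b) and Fact 3, the vectors $\mathbf v=(P(x_j))_j$ with $P\in\Pi_k$ form a space of dimension $N_k$, on which

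$$\mathbf v^T\mathbf E^{-1}\mathbf v\le\|P(\Gamma\,\cdot)\|^2\le C^mw^{2k}|\mathbf v|^2 .$$

So at least $N_k$ eigenvalues of $\mathbf E$ are at least $C^{-m}w^{-2k}$. In the same way, the interpolation bound in Lemma 3.1(b) shows that every eigenvalue is at least $w^{-C'm}$, where $C'$ does not depend on $\delta$. Hence

$$\log|\mathbf E|\ge-2\log w\sum_{|\alpha|\le K}|\alpha|-Cnm-C'(n-N_K)m\log w .$$

Here $\sum_{|\alpha|\le K}|\alpha|\le\mu mn$ and $n-N_K\le(p\delta+o(1))n$. Since $\delta$ is arbitrary and $\sum_j|z_j|^2=o(nm)$, we get $n^{-1}\log|\mathbf R|\ge-(2\mu+o(1))m\log w$. Consequently $S\le w^{(\mu+o(1))m}$.

Now fix $\delta<1-\mu$ and put $P^{(n)}=g_{\le K}$. By (S1) and Fact 1,

$$\max_{j\le n}|f(x_j)-P^{(n)}(x_j)|\le w^{-K}Se^{A^2m}\le m^{-cm}.$$

The difference $P^{(n+1)}-P^{(n)}$ has degree at most $(1-\delta/2)m$ and is bounded by $2m^{-cm}$ on $X_n$. Lemma 3.1(b) and Fact 1 give

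$$M(P^{(n+1)}-P^{(n)},r)\le(Crm^{-c})^m,\qquad r\ge1 .$$

There are $O(j^{p-1})$ values of $n$ with $j\le m<j+1$, so these bounds sum to at most $\exp(Cr^{1/c})$. Thus $P^{(n)}$ converges locally uniformly to an entire function of finite order. This function equals $f$ at every $x_j$, hence on the support, which is a contradiction. □

**S3. Proofs for Section 4.**

PROOF OF LEMMA 4.1. (a) The Paley–Wiener–Schwartz bound $|f(z)|\le C(1+|z|)^Ce^{H(\mathrm{Im}\,z)}$ gives (i).

For (ii), fix $y$ with $H(y)>0$. For real $x$, the function $\zeta\mapsto f(x+\zeta y)$ is the Fourier transform of a compactly supported distribution $\nu_x$ on $\mathbb R$, namely the image of $e^{i\omega\cdot x}\hat f$ under $\omega\mapsto\omega\cdot y$. For every $\epsilon'>0$, the support of some $\nu_x$ meets $(-\infty,-H(y)+\epsilon')$. Otherwise $\chi(\omega\cdot y)\hat f$ would have zero Fourier transform for every test function $\chi$ on that half-line. This is impossible, because $\mathcal K$ is symmetric and so contains a point with $\omega\cdot y=-H(y)$.

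If $-b$ is the left endpoint of the support of $\nu_x$, the Ahlfors–Heins theorem ([3], Chapter 7) states that

$$t^{-1}\log|f(x+te^{i\vartheta}y)|\to b\sin\vartheta\quad\text{for almost every }\vartheta\in(0,\pi).$$

Letting $\vartheta\to\pi/2$ and $\epsilon'\downarrow0$ proves (ii). Plancherel's identity,

$$\int|f(x+iy)|^2dx=(2\pi)^p\int|\hat f(\omega)|^2e^{-2\omega\cdot y}d\omega,$$

gives (4.1).

(b) Here $|f(x+iy)|\le f(iy)$. Laplace's method gives $\log f(iy)\sim\sup_\omega(\omega\cdot y-a|\omega|^q)=H(y)$ as $|y|\to\infty$, which proves (i) and (ii). The same method applied to Plancherel's identity gives (4.1). □

For $\tau>0$, the function $s\mapsto\tau s^\rho-s^2$ increases up to $s_0=(\rho\tau/2)^{1/(2-\rho)}$ and then decreases. Its maximum is

$$U(\tau)=\frac{2-\rho}\rho s_0^2 .$$

If $2s_0^2=\lambda$, then $\tau^{1/\rho}u=\gamma^*(\lambda)$. By the definition of $u$,

$$\bar t\le\tau(t)^{1/\rho}\bar u\quad\text{for }t\in\Theta,\quad\text{with equality only if }t=\tau(t)^{1/\rho}u. \tag{S9}$$

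Assumption 4.1 implies $\log M(f,r)\sim r^\rho\max_{|y|=1}H(y)$. So the growth condition of Theorem 3.2(ii) holds, with $r_n\asymp m^{1/\rho}$.

PROOF OF THEOREM 4.1. Consider any sequence $\gamma=m^{1/\rho-1/2}t^{(n)}$ with $t^{(n)}\to t\in\Theta$, and write $\tau=\tau(t)$. Assumption 4.1(i) gives, uniformly for bounded $z$,

$$m^{-1}\log|F^\gamma(\sqrt m\,z)|\le\tau|\mathrm{Im}\,z|^\rho-|\mathrm{Im}\,z|^2+|z|^2/2+o(1). \tag{S10}$$

By Lemma 3.4(ii),

$$\limsup m^{-1}\log S\le U(\tau). \tag{S11}$$

For a lower bound, we first show that, for $0<s<s_0$,

$$m^{-1}\log M(F^\gamma,s\sqrt m)\to\Phi(s):=\tau s^\rho-s^2/2 .$$

The upper bound is (S10). For the lower bound, take a unit vector $y_0$ attaining $\tau(t)$, and $s'<s$. Assumption 4.1(ii) supplies points $z$ arbitrarily near $is'y_0$ at which the left side of (S10) is at least $\Phi(s')$, up to an arbitrarily small error. Then let $s'\uparrow s$.

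The function $\theta(s)=s\Phi'(s)=\rho\tau s^\rho-s^2$ increases from $0$ to $s_0^2$ on $(0,s_0)$. Choose $s$ in this interval with $\theta=\theta(s)<1$. Lemma S2.1 and Fact 2 give $k=(\theta+o(1))m$ with

$$\|F^\gamma_k\|\ge\sqrt{k!}\,(s\sqrt m)^{-k}e^{m(\Phi(s)+o(1))}.$$

Since $M(F^\gamma,\sqrt m)\le C^m$, the error term in (3.2) is negligible. Hence

$$\liminf m^{-1}\log S\ge\Phi(s)-\theta\log s+\tfrac12(\theta\log\theta-\theta).$$

If $s_0\le1$, let $s\uparrow s_0$. Otherwise let $s\uparrow s_1$, where $s_1<s_0$ solves $\theta(s_1)=1$. We obtain

$$\liminf m^{-1}\log S\ge W(\tau):=\begin{cases}U(\tau),&s_0\le1,\\ \Phi(s_1)-\log s_1-\frac12,&s_0>1.\end{cases} \tag{S12}$$

The function $W$ is continuous. In the first case $\rho\tau W'(\tau)=2s_0^2$. In the second, $\Phi(s)-\log s$ is stationary at $s_1$, so $\rho\tau W'(\tau)=\rho\tau s_1^\rho=1+s_1^2>\mu$. Therefore

$$V(\tau)=W(\tau)-(\mu/\rho)\log\tau$$

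has a unique minimizer $\tau^*$, determined by $2s_0^2=\mu$. At this point $W=U$. Put $t^*=(\tau^*)^{1/\rho}u$.

By Theorem 3.2(ii), $m^{1/2-1/\rho}\hat\gamma$ eventually stays in a compact subset of $\Theta$. Let $t$ be a limit point. Compare $\Lambda(\hat\gamma)$ with $\Lambda(m^{1/\rho-1/2}t^*)$, using (S11), (S12) and Lemma 3.3(ii). This gives

$$W(\tau(t))-\mu\log\bar t\le V(\tau^*)-\mu\log\bar u .$$

By (S9), the left side is at least $V(\tau(t))-\mu\log\bar u$. Hence $\tau(t)=\tau^*$ and equality holds in (S9), so $t=t^*$. Since $m^{1/\rho-1/2}t^*=\gamma^*(\mu m)$, the first assertion follows. The second follows from $m^{-1}\log S^2(\hat\gamma)\to2U(\tau^*)=\mu(2-\rho)/\rho$. □

PROOF OF THEOREM 4.2. Put $\ell=\log n$. We first show that, if $\gamma=\ell^{1/\rho-1/2}t^{(n)}$ with $t^{(n)}\to t\in\Theta$, then

$$\ell^{-1}\log S\to U(\tau(t)). \tag{S13}$$

By (4.1) and the integral form of the norm,

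$$S^2\le\|F^\gamma\|^2\le C_\epsilon|\Gamma|^{-1}\int\exp\{2H(\Gamma y)+\epsilon|\Gamma y|^\rho-2|y|^2\}\,dy .$$

Rescaling $y$ by $\sqrt\ell$, applying Laplace's method and letting $\epsilon\downarrow0$ gives the upper bound.

For the lower bound, Assumption 4.1(ii) supplies, for each $\epsilon>0$ and all large $n$, a point $z=O(\sqrt\ell)$ with

$$|F^\gamma(z)|e^{-|z|^2/2}\ge e^{\ell\{U(\tau(t))-\epsilon\}}.$$

Since $w^\rho=O(\ell^{1-\rho/2}m^{\rho/2})=o(m)$, we have $M(F^\gamma,\sqrt m)\le C^m$. With $K=\lfloor m/2\rfloor$, Fact 1 gives $|F^\gamma_{>K}(z)|\le(C\sqrt{\ell/m})^KC^m\to0$. Fact 2, applied to $F^\gamma_{\le K}$, and (3.2) complete the proof of (S13).

Define $\tau_c$ by $2U(\tau_c)=1+1/p$, and note that $nm\asymp n^{1+1/p}$. Fix $\epsilon\in(0,1)$ and let $\gamma^\circ=(1-\epsilon)\ell^{1/\rho-1/2}\tau_c^{1/\rho}u$. By (S13), $S^2(\gamma^\circ)=o(nm)$. Let $\gamma=\ell^{1/\rho-1/2}t^{(n)}$ be any sequence in $\Theta$ with $\tilde\Lambda(\gamma)\le\tilde\Lambda(\gamma^\circ)$. Then

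$$S^2(\gamma)/\sigma^2+\log|\mathbf R(\gamma)|-\log|\mathbf R(\gamma^\circ)|\le o(nm).$$

The two parts of Lemma 3.3 now give

$$\liminf w/w^\circ\ge1,\qquad S^2(\gamma)\le Cnm(1+\log w). \tag{S14}$$

We claim that $t^{(n)}$ is bounded. Inequality (S7) holds with $b_n=Cm$, and its proof did not use Assumption 3.2. It gives $S^2\ge(w/r_n)^k$ when $w\ge C_1r_n$ for a large constant $C_1$, contradicting (S14). So $w\le C_1r_n$, and $|\Gamma|\le n^C$.

Suppose that $t^{(n)}$ were unbounded. Along a subsequence it would exceed any fixed $t'\in\Theta$ in every coordinate. By Lemma 3.4(i) and (S13), $S^2(\gamma)\ge n^{2U(\tau(t'))-C-o(1)}$ along that subsequence. For large $t'$ this again contradicts (S14), and the claim follows. In particular, the minimum of $\tilde\Lambda$ is attained for large $n$.

Now take $\gamma=\tilde\gamma$, and let $t$ be a limit point of $t^{(n)}$. Since $\epsilon$ is arbitrary, (S14) gives $\bar t\ge\tau_c^{1/\rho}\bar u$. By (S13) and (S14), $\tau(t)\le\tau_c$. Then (S9) forces $t=\tau_c^{1/\rho}u$. At $\tau_c$ we have $2s_0^2=\rho(p+1)/\{(2-\rho)p\}$, which gives the stated limit. □
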